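\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\fr}{{}^\frown}
\newcommand{\po}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Vt}{V^{(\theta)}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\On}{On}
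\DeclareMathOperator{\Add}{Add}

\title{P-points on a strongly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is consistent, relative to one supercompact cardinal, that $\kappa$ is strongly compact and every $\kappa$-complete P-point on $\kappa$ is isomorphic to a normal measure. Hence neither strong compactness nor $\kappa$-compactness implies the existence of a nonselective P-point.
\end{abstract}

\section{Introduction}

This paper concerns the P-points which a strongly compact cardinal must carry. By a \emph{measure} on $\kappa$ we mean a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. A measure $W$ is a \emph{P-point} if every function from $\kappa$ to $\kappa$ is either constant or ${<}\kappa$-to-one on some set in $W$. It is \emph{selective} if every such function is either constant or one-to-one on some set in $W$. The selective measures are those isomorphic to normal ones. So a measurable cardinal always carries P-points, and the issue is whether it carries nonselective ones.

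Kunen's analysis of $L[U]$ \cite{Kunen} shows that it need not: there every measure is isomorphic to a finite power of $U$, and the higher powers are not P-points. In the other direction, Ketonen \cite{Ketonen} obtained a nonselective P-point on every measurable limit of measurable cardinals, and so on every $2^\kappa$-supercompact $\kappa$. Kanamori \cite{Kanamori} developed the structure theory of measures, in particular on \emph{$\kappa$-compact} cardinals, those $\kappa$ on which every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Strongly compact cardinals have this property. Ketonen's construction need not apply to them, since Magidor \cite{Magidor} proved that the least measurable cardinal can be strongly compact. Gitik \cite{Gitik} showed that the least measurable cardinal may nevertheless carry a nonselective P-point. The question whether a $\kappa$-compact, or a strongly compact, cardinal \emph{must} carry one goes back to \cite{Kanamori}, and to our knowledge it has remained open. We answer it negatively (Theorem \ref{main}):

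\begin{quote}
\emph{If a supercompact cardinal is consistent, then it is consistent that $\kappa$ is strongly compact, GCH holds, and every P-point on $\kappa$ is selective.}
\end{quote}

The closest forcing constructions are those of Gitik and Kaplan \cite{GK} and of Apter, Kaplan and Poveda \cite{AKP}. They control the number of \emph{normal} measures on a strongly compact cardinal, over a ground model which satisfies suitable consequences of the Ultrapower Axiom. Here we must control nonnormal measures, and we make no structural assumption on the measures of the initial model.

Our method comes from Ben-Neria's work on the Mitchell order \cite{BN}. There a Friedman--Magidor iteration \cite{FM} with nonstationary support keeps track of ultrapowers, and products of Mitchell comparable measures are carried into the extension. Unwanted normal measures are then removed by a \emph{final cut}: the ultrapower by such a measure would contain a club disjoint from a set which is in fact stationary. We use this obstruction to remove factor maps rather than measures. A nonselective P-point gives an elementary embedding of a normal ultrapower $N\cong\Ult(V,U)$ with critical point $\nu<j_U(\kappa)$. We exclude such embeddings in three steps.\\

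\noindent\textbf{1.} An iteration with nonstationary support adds a colouring $x_\lambda$ of the regular cardinals $\lambda<\kappa$ from the least inaccessible on. Its colour $0$ does not reflect at certain prescribed points.\\

\noindent\textbf{2.} In any normal ultrapower $N$, the colouring of a regular $\nu\in(\kappa^+,j_U(\kappa))$ is so generic that all of its colours are stationary in the whole universe, and not only in $N$.\\

\noindent\textbf{3.} An embedding of $N$ with critical point $\nu$ would make one of these colours nonstationary. This is the final cut.\\

Two difficulties shape the forcing. The first is that some of the cardinals $\nu$ look in $N$ just as $\kappa$ does, and $\kappa$ has to remain measurable. We therefore let a generic function $h_\nu:\nu^+\to\nu$ choose the points at which colour $0$ may not reflect. Genericity over the ground model makes $h_\nu$ defeat every candidate embedding at $\nu$. At $\kappa$ we use a function which is generic only over one ultrapower $M_D$, and which is built to spare $D$. The second difficulty is that the cut destroys the supercompactness of $\kappa$. However, the \emph{product} of $D$ with a supercompactness measure survives, and its factor map has critical point exactly $j_D(\kappa)$. The use of such products to witness strong compactness is due to Magidor; see \cite{AC}.

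Section \ref{ground} prepares the ground model and Section \ref{posets} defines the forcing. Section \ref{normal} analyses the normal measures of the extension, and Section \ref{cut} carries out the final cut. In Section \ref{compact} we show that $\kappa$ remains strongly compact and derive the main theorem.\\

\noindent Our conventions are as follows. We write $q\geq p$ when $q$ is the stronger condition. A poset is $\rho$-closed if increasing sequences of length less than $\rho$ have upper bounds. A set of ordinals is \emph{nowhere stationary} if it is nonstationary in every inaccessible cardinal. Normal ideals contain all nonstationary sets and are allowed to be improper. We write $\alpha^*$ for the least inaccessible above $\alpha$, with $\alpha^*=\On$ if there is none. For standard facts on lifting embeddings we refer to \cite{Cummings}.

\section{Factor Maps and the Ground Model}\label{ground}

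Let $W$ be a measure on $\kappa$ and let $U=\{X\subseteq\kappa\mid\kappa\in j_W(X)\}$ be its derived normal measure. The \emph{factor map} $k_W:\Ult(V,U)\to\Ult(V,W)$ is given by $k_W(j_U(f)(\kappa))=j_W(f)(\kappa)$.

\begin{lemma}\label{criterion}
If $W$ is a P-point and $k_W$ fixes every ordinal below $j_U(\kappa)$, then $W$ is isomorphic to $U$.
\end{lemma}

\begin{proof}
Let $\pi$ represent $\kappa$ modulo $W$, and take $A\in W$ on which $\pi$ is ${<}\kappa$-to-one. Put $f(\alpha)=\sup(A\cap\pi^{-1}\{\alpha\})$. Then
\[[\mathrm{id}]_W\leq j_W(f)(\kappa)=k_W(j_U(f)(\kappa))<j_U(\kappa).\]
Hence $[\mathrm{id}]_W$ is fixed by $k_W$, so it has the form $j_W(e)(\kappa)$. Thus $e\circ\pi$ is the identity on a set in $W$, and $\pi$ is an isomorphism.
\end{proof}

We will use Hamkins' gap forcing theorem in the following form.

\begin{fact}[\cite{Hamkins}]\label{gap}
Let $V'$ be a generic extension of $V$ by $\po_0*\dot\po_1$, where $\po_0$ is nontrivial, $|\po_0|<\delta$, and $\dot\po_1$ is forced to be $\delta^+$-closed. If $W\in V'$ is a measure on a cardinal above $\delta$, then $j_W\uhr V$ is a definable class of $V$.
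\end{fact}

\begin{proposition}\label{prep}
Suppose that $\bar V$ satisfies GCH, that $\kappa$ is supercompact in $\bar V$, and that there is no inaccessible above $\kappa$. Let $J$ be the set of $\bar V$-measurable cardinals below $\kappa$. There is a cofinality preserving extension $V$ of $\bar V$ which satisfies GCH and contains
\begin{itemize}
\item for each inaccessible $\alpha\leq\kappa$, a sequence $\vec a^{\,\alpha}=\la a^\alpha_i\mid i<\alpha^+\ra$ of regressive functions on $[\omega,\alpha)$, and
\item a function $h^0:\kappa^+\to\kappa\setminus\{0\}$,
\end{itemize}
with the following properties in $V$.
\begin{enumerate}
\item There is a normal measure $D$ on $\kappa$ such that $J\notin D$, the function $\alpha\mapsto\vec a^{\,\alpha}$ represents $\vec a^{\,\kappa}$ modulo $D$, and $j_D(a^\kappa_i)(\kappa)=h^0(i)$ for all $i<\kappa^+$.
\item $h^0$ is generic over $M_D\cong\Ult(V,D)$ for the poset $\Co$ of functions from ordinals below $\kappa^+$ into $\kappa\setminus\{0\}$.
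\item For every successor cardinal $\theta>\kappa$ there is an ultrapower embedding $j$ by a normal fine measure on $P_\kappa(\theta)$ such that $\kappa\in j(J)$ and $j(a^\kappa_i)(\kappa)=h^0(i)$ for all $i<\kappa^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Force with the Easton support iteration of length $\kappa+1$ which uses the following poset $\A(\alpha)$ at each inaccessible $\alpha$. Conditions are partial functions $p$ on $\alpha^+\times[\omega,\alpha)$ of size less than $\alpha$, with $0<p(i,\beta)<\beta$. This is a version of $\Add(\alpha,\alpha^+)$, so cofinalities and GCH are preserved. Let $A*a$ be generic, where $a$ is the part at $\kappa$. Let $a^\alpha_i$ be the $i$-th function added at stage $\alpha$.

Take a normal measure $\bar D\in\bar V$ with $J\notin\bar D$, and let $\bar j:\bar V\to\bar M$ be its ultrapower embedding. The model $\bar M[A*a]$ is closed under $\kappa$-sequences in $V=\bar V[A*a]$, and $|\bar j(\kappa^{++})|=\kappa^+$. So in $V$ we can build $h^0$, generic for $\Co$ over $\bar M[A*a]$. In the same way we build a generic for the part of the iteration between $\kappa$ and $\bar j(\kappa)$, and then a generic $b$ for $\bar j(\A(\kappa))$. These two add no subsets of $\kappa^+$ to $\bar M[A*a]$.

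Now alter $b$ so that it takes the value $a^\kappa_i(\beta)$ at $(\bar j(i),\beta)$ for $\omega\leq\beta<\kappa$, and the value $h^0(i)$ at $(\bar j(i),\kappa)$. Since $\bar j``\kappa^+$ is cofinal in $\bar j(\kappa^+)$, each condition is altered in at most $\kappa$ places. By Woodin's argument \cite[Section 25]{Cummings}, the altered filter is still generic. It contains $\bar j``a$, so $\bar j$ lifts. The lift is the ultrapower by a normal measure $D$ which satisfies (1) and (2).

For (3), start with the ultrapower $j$ of $\bar V$ by a normal fine measure on $P_\kappa(\theta)$. Then $\kappa\in j(J)$. The image iteration is trivial on $(\kappa,\theta]$, and $|j(\kappa^{++})|=\theta^+$. So $j$ lifts by Silver's method, with the master condition
\[\textstyle\bigcup j``a\ \cup\ \{((j(i),\kappa),h^0(i))\mid i<\kappa^+\}.\qedhere\]
\end{proof}

\noindent From now on $V$, $J$, $\vec a^{\,\alpha}$, $h^0$ and $D$ are as in Proposition \ref{prep}.

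\section{The Posets}\label{posets}

\subsection{The Basic Posets}

A \emph{colouring} is a partial function $x$ on the ordinals such that $x(\xi)\leq1+\xi$. In particular, the colours $0$ and $1$ are available at every point. We say that $x$ is \emph{thin at} $\beta$ if $x^{-1}\{0\}\cap\beta$ is nonstationary in $\beta$.

\begin{definition}\label{basic}
Let $\mu$ be an uncountable cardinal and let $\alpha$ be inaccessible.
\begin{enumerate}
\item $\So(\mu^+)$ consists of the colourings whose domain is a bounded subset of $\mu^+$ and which are thin at every ordinal of cofinality $\mu$ below $\mu^+$. It is ordered by inclusion.
\item Let $I$ be a normal ideal on $\alpha$. Then $\Q(I)$ consists of the pairs $(x,B)$ such that $x$ is a colouring whose domain is a nonstationary subset of $\alpha$, $B\in I$ is a set of inaccessibles, and $x$ is thin at every member of $B$. It is ordered by inclusion in both coordinates.
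\item $\Ho(\alpha)$ consists of the functions from bounded subsets of $\alpha^+$ into $\alpha$, ordered by inclusion. For $h:\alpha^+\to\alpha$, let $I(h)$ be the normal ideal on $\alpha$ generated by the sets
\[\{\beta<\alpha\mid a^\alpha_i(\beta)=h(i)\},\qquad i<\alpha^+.\]
\item $\K(\alpha)$ consists of the closed bounded subsets of $\alpha$ which contain no inaccessible, ordered by end extension.
\item $\R(\alpha)$ is the product of the posets $\So(\lambda)$ over the successor cardinals $\lambda\in(\alpha,\alpha^*)$, with supports bounded in $\alpha^*$.
\end{enumerate}
\end{definition}

\begin{remarks}\label{rem}${}$
\begin{enumerate}
\item A new point, with any admissible value, can be added to a condition in $\So(\lambda)$, $\Q(I)$ or $\Ho(\alpha)$. Moreover, any bounded set of gaps in a colouring can be filled with colour $1$. So these posets add total functions, which we denote by $x_\lambda$, $x_\alpha$ and $h_\alpha$. The poset $\K(\alpha)$ adds a club $c_\alpha\subseteq\alpha$ which contains no inaccessible.
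\item $x_{\mu^+}$ is thin at every ordinal of cofinality $\mu$ below $\mu^+$.
\item For every $B\in I$ there is a club $C\subseteq\alpha$ such that $x_\alpha$ is thin at every inaccessible in $B\cap C$. Indeed, given a condition $(x,B')$, let $C$ be the set of limit points of a club disjoint from $\dom(x)$. Then the inaccessibles in $B\cap C$ can be added to $B'$.
\item Directed subsets of $\So(\mu^+)$ of size less than $\mu$ have their union as an upper bound. So do those of size $\mu$ if $\mu$ is singular. In all cases $\So(\mu^+)$ is $\mu^+$-strategically closed. The good player makes the domain a successor ordinal at each move and gives its new last point colour $1$; at limits this point is the supremum of the earlier domains. The last points then form a club of colour $1$ in each limit.
\end{enumerate}
\end{remarks}

\subsection{The Poset $\po$}

\begin{definition}\label{iteration}
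$\po=\po_\kappa$ is the iteration with nowhere stationary supports whose nontrivial stages are the following.
\begin{enumerate}
\item At $\omega_1$ we force with $\Add(\omega_1,1)$.
\item At an inaccessible $\alpha\notin J$ we force with $\Ho(\alpha)*\Q(I(h_\alpha))*\So(\alpha^+)$.
\item At $\alpha\in J$ we first choose a normal ideal $I$ on $\alpha$, by an atomic forcing. We then force with $\Q(I)*(\K(\alpha)\times\R(\alpha))$.
\item At a successor cardinal $\lambda$ above the least inaccessible we force with $\So(\lambda)$, unless this poset is already part of a stage of type (2) or (3).
\end{enumerate}
\end{definition}

Thus each regular $\lambda<\kappa$ from the least inaccessible on receives one colouring $x_\lambda$. Suppose that $\eta>\beta$ is an inaccessible in which the nontrivial stages above $\beta$ are unbounded. Then $|\po_{\beta+1}|<\eta$. Hence the quotient by $\po_{\beta+1}$ is, as usual, the iteration of the remaining stages with nowhere stationary supports.

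Call $(x,B)\in\Q(I)$ \emph{$\lambda$-thick} if $\lambda+1\subseteq\dom(x)$, and call $c\in\K(\alpha)$ \emph{$\lambda$-thick} if $\max(c)>\lambda$. A condition $p$ of the iteration is \emph{$\lambda$-thick} if, at every inaccessible $\alpha>\lambda$ in $\supp(p)$, its $\Q$- and $\K$-components are forced to be $\lambda$-thick. If $C$ is a club disjoint from $\supp(p)$, then $C\cap\alpha$ is bounded in $\alpha$ for each $\alpha\in\supp(p)$. So $p$ has an extension with the same support which is $\lambda$-thick for all $\lambda\in C$.

\begin{lemma}\label{closure}
Let $\lambda\leq\rho$ be infinite cardinals with no inaccessible in $(\lambda,\rho]$. Consider a final segment of the iteration whose inaccessible stages lie above $\lambda$, and in which $\So(\mu^+)$ occurs only for $\mu>\rho$ or for $\mu=\rho$ singular. Its $\lambda$-thick conditions are dense. Every directed family of at most $\rho$ of them has a $\lambda$-thick upper bound, namely its coordinatewise union, closed off by a supremum in the $\K$-components. If $\rho$ is below the least inaccessible, thickness is not needed. The same statements hold for $\Q(I)$ and $\K(\alpha)$ alone, when $\alpha>\lambda$.
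\end{lemma}

\begin{proof}
Every inaccessible above $\lambda$ is above $\rho$, so the union of the supports is nowhere stationary. The $\So$- and $\R$-components are covered by Remarks \ref{rem}(4). The $\Ho$-components and the atomic ones are clear. In a $\K$-component, a new supremum lies above $\lambda$ and has cofinality at most $\rho$, so it is not inaccessible.

In a $\Q$-component, let $\xi$ belong to one of the sets $B$. If $\xi\leq\lambda$, the union agrees below $\xi$ with a colouring which is thin at $\xi$. If $\xi>\lambda$, then all the colourings that extend a given one are thin at $\xi$ from some point on in the directed family, and a union of at most $\rho$ nonstationary subsets of $\xi$ is nonstationary.
\end{proof}

\subsection{Structural Results for Dense Open Sets}

The statements in this subsection are proved by simultaneous induction along the iteration. In particular, at an inaccessible stage $\alpha$ we may assume that GCH holds and that $\alpha$ is still inaccessible. The first lemma is a variant of the fusion lemma of \cite{FM}; see also \cite{Kaplan,AKP}.

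\begin{lemma}\label{fusionP}
Let $\alpha\leq\kappa$ be inaccessible, let $p\in\po_\alpha$, and let $E_\beta\subseteq\po_\alpha$ be dense open for $\beta<\alpha$. There are $q\geq p$ and a club $C\subseteq\alpha$ such that for every $\beta\in C$ the set
\[\{t\in\po_{\beta+1}\mid t\fr(q\setminus(\beta+1))\in E_\beta\}\]
is dense above $q\uhr(\beta+1)$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is not the least inaccessible. We build increasing conditions $p_i\geq p$, decreasing clubs $C_i$, and a continuous increasing sequence of limit cardinals $\beta_i$, for $i<\alpha$. We require that:
\begin{itemize}
\item $\beta_i\notin\supp(p_i)$, and $\beta_i\in C_l$ for all $l<i$;
\item $p_i\uhr(\beta_l+1)=p_l\uhr(\beta_l+1)$ for $l<i$;
\item $C_i\subseteq(\beta_i,\alpha)$ is disjoint from $\supp(p_i)$, and $p_i$ is $\lambda$-thick for all $\lambda\in C_i$.
\end{itemize}
At step $i$ we first obtain a condition $p'$ which extends the earlier ones and is trivial at $\beta_i$. For $i=0$ this is $p$, with $\beta_0$ chosen outside its support and above the least inaccessible. At a successor step it is the preceding condition. At a limit step, let $p'\uhr\beta_i=\bigcup_{l<i}p_l\uhr(\beta_l+1)$, whose support avoids $\{\beta_l\mid l<i\}$. Above $\beta_i$ use Lemma \ref{closure} with $\lambda=\rho=\beta_i$. That lemma applies because $\So(\beta_i^+)$ can be a separate stage only if $\beta_i$ is singular.

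Next choose a $\po_{\beta_i+1}$-name for an extension $s$ of $p'\setminus(\beta_i+1)$ such that $t\fr s\in E_{\beta_i}$ for some $t$ in the generic filter. Replace the part of $p'$ above $\beta_i$ by $s$. Choose $C_i$, and thicken above $\beta_i$ to obtain $p_i$. Finally, $q=\bigcup_ip_i\uhr(\beta_i+1)$ and $C=\{\beta_i\mid i<\alpha\}$ are as required.
\end{proof}

\begin{lemma}\label{fusionQ}
Let $I$ be a normal ideal on an inaccessible $\alpha$, and let $E_\beta\subseteq\Q(I)$ be dense open for $\beta<\alpha$. There is a dense set of conditions $(x,B)$ for which some club $C$ has the following property. If $\beta\in C$, $\sigma$ is a colouring with domain $\beta+1$, and $(x\cup\sigma,B)$ is a condition, then $(x\cup\sigma,B\cup b)\in E_\beta$ for some $b\subseteq\beta+1$.
\end{lemma}

\begin{proof}
Starting from any condition, we perform $\alpha$ steps and take unions at limits. We choose a continuous increasing sequence of cardinals $\beta_i$. Each $\beta_i$ lies in clubs, fixed at the earlier steps, which avoid the domains of the earlier colourings. Step $i$ changes the condition only above $\beta_i$.

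At step $i$, run through the $\beta_i^+$ colourings $\sigma$ with domain $\beta_i+1$. Let $(y,A)$ be the current condition. If $(y\cup\sigma,A)$ is a condition, extend it to some $(y',A')\in E_{\beta_i}$. Then add to $(y,A)$ the parts of $y'$ and $A'$ which lie above $\beta_i$. This takes care of $\sigma$, with $b=A'\cap(\beta_i+1)$. Unions within the step are conditions, since every inaccessible above $\beta_i$ is above $\beta_i^+$.

The union at a limit step $i$ is also a condition. Below $\beta_i$ the construction has stabilized, and inaccessibles above $\beta_i$ are handled as before. The colouring is thin at $\beta_i$, if that is inaccessible, because its domain avoids $\{\beta_l\mid l<i\}$. In the final union $(x,B)$, the domain of $x$ avoids $C=\{\beta_i\mid i<\alpha\}$. The set $B$ belongs to $I$ by normality.
\end{proof}

\begin{corollary}\label{names}
Let $\alpha$ be inaccessible and let $f:\alpha\to\On$.
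\begin{enumerate}
\item Suppose that $f\in V[G_\alpha]$, where $G_\alpha\subseteq\po_\alpha$ is generic. Then in $V$ there are a club $C$ and a sequence $\la\tau_\beta\mid\beta\in C\ra$ such that $\tau_\beta$ is a $\po_{\beta+1}$-name which $G_{\beta+1}$ interprets as $f\uhr(\beta+1)$.
\item Suppose that $f$ lies in a $\Q(I)$-generic extension of a model $V'$. Then in $V'$ there are a club $C$ and a function $\Phi$ such that $f\uhr(\beta+1)=\Phi(x_\alpha\uhr(\beta+1))$ for $\beta\in C$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $\beta$ be a limit cardinal. By Lemma \ref{closure}, densely many conditions force $\dot f\uhr(\beta+1)$ to equal some $\po_{\beta+1}$-name. Apply Lemma \ref{fusionP} to these dense sets.

For (2), apply Lemma \ref{fusionQ} to the sets of conditions which decide $\dot f\uhr(\beta+1)$. Take $(x,B)$ in the generic filter and put $\sigma=x_\alpha\uhr(\beta+1)$. The condition $(x\cup\sigma,B\cup b)$ is compatible with every member of the filter, so it belongs to the filter.
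\end{proof}

\begin{lemma}\label{preserve}
The poset $\po$, and its continuation by any $\Q(I)*\R(\kappa)$ with $I$ a normal ideal on $\kappa$, preserve cofinalities and GCH.
\end{lemma}

\begin{proof}
The forcing is $\omega_1$-closed. Fix a regular $\mu>\omega$. We check that no larger regular cardinal acquires cofinality $\mu$.

Suppose that $\mu$ is a successor cardinal. Split the forcing just above $\mu$, regarding $\Ho(\alpha)$ as located at $\alpha^+$. Apart from at most one atomic step, the lower part is a finite iteration of posets with dense subsets of size at most $\mu$. The upper part adds no $\mu$-sequences, by Remarks \ref{rem}(4) and Lemma \ref{closure}. If the split falls inside a product $\R(\alpha)$, we also use Easton's lemma.

Suppose that $\mu$ is inaccessible. For the same reasons, only $\po_\mu$, the poset $\Q(I)$ at $\mu$, and $\K(\mu)$ can add $\mu$-sequences. These have dense subsets of size at most $\mu^+$, and $|\K(\mu)|=\mu$. By Corollary \ref{names}(2), $\Q(I)$ preserves $\mu^+$. If $\mu=\alpha^*$ for some $\alpha\in J$, then $\po_\mu$ is $\mu^+$-c.c. Otherwise $|\po_{\beta+1}|<\mu$ for all $\beta<\mu$, and $\po_\mu$ preserves $\mu^+$ by Corollary \ref{names}(1).

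GCH follows by counting names in the same decompositions, using Corollary \ref{names} when $\mu$ is inaccessible.
\end{proof}

\subsection{The Forcing at and above $\kappa$}

Let $G\subseteq\po$ be generic over $V$. Corollary \ref{names}(1) has two consequences. Every function from $\kappa$ to $\kappa$ in $V[G]$ is dominated everywhere by one in $V$. Also, $M_D[G]$ is closed under $\kappa$-sequences in $V[G]$.

\begin{lemma}\label{hlemma}
In $V[G]$ there is a function $h:\kappa^+\to\kappa$ which is $\Ho(\kappa)$-generic over $M_D[G]$ and satisfies $h(i)\neq h^0(i)$ for all $i<\kappa^+$.
\end{lemma}

\begin{proof}
Since $G$ is generic over $M_D[h^0]\subseteq V$, the product lemma shows that $h^0$ is $\Co$-generic over $M_D[G]$. Here $\Co$ is still the poset computed in $V$.

In $V[G]$ there are only $\kappa^+$ dense open subsets of $\Ho(\kappa)$ which belong to $M_D[G]$. We meet them one at a time, using conditions whose domain is an ordinal and which differ from $h^0$ everywhere. Let $t$ be such a condition and let $E$ be the next dense open set. Let $E'$ be the set of $\sigma\in\Co$ for which there is $t'\in E$ such that $t'$ extends $t$, $\dom(t')$ is an ordinal contained in $\dom(\sigma)$, and $t'$ differs from $\sigma$ everywhere outside $\dom(t)$.

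Then $E'\in M_D[G]$, and we claim that $E'$ is dense. Given $\sigma$, extend $t$ by zeros until its domain includes $\dom(\sigma)$, and then extend it to some $t'\in E$. Now continue $\sigma$ by a function from $V$ which lies strictly above $t'$ on the rest of $\dom(t')$. The result is in $E'$. So an initial segment of $h^0$ lies in $E'$, and its witness $t'$ is our next condition.
\end{proof}

Fix such an $h$, and let $I=I(h)$ as computed in $V[G]$. Let $g*r$ be generic over $V[G]$ for $\Q(I)*\R(\kappa)$. As $\kappa^*=\On$, the last factor is a class Easton product. Our final model is
\[V^*=V[G][g][r].\]
For a successor cardinal $\theta>\kappa$, let $\R_\theta$ be the part of $\R(\kappa)$ on $(\kappa,\theta]$, let $r_\theta$ be its generic, and put $\Vt=V[G][g][r_\theta]$. The poset $\R_\theta$ is $\kappa$-directed closed, has size $\theta$, and adds no $\kappa$-sequences. The models $\Vt$ and $V^*$ have the same $\theta$-sequences of ordinals.

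\section{The Normal Measures on $\kappa$ in $V^*$}\label{normal}

In this section and the next we work in $V^1=V^{(\kappa^+)}$. This model has the same measures on $\kappa$ as $V^*$, and the same $\kappa$-sequences of ordinals. The forcing which leads from $V$ to $V^1$ is $\Add(\omega_1,1)$ followed by an $\omega_3$-closed poset, so Fact \ref{gap} applies to it.

Let $U^*\in V^1$ be a normal measure on $\kappa$, and let $j^*:V^1\to N$ be its ultrapower embedding. By Fact \ref{gap}, $U=U^*\cap V$ belongs to $V$.

\begin{proposition}\label{hull}
$J\notin U$, and $j^*\uhr V$ is the ultrapower embedding $j_U:V\to M_U$.
\end{proposition}

\begin{proof}
If $\kappa\in j^*(J)$, then stage $\kappa$ of $j^*(\po)$ puts into $N$ a club in $\kappa$ which contains no inaccessible. This is impossible, since $\kappa$ is Mahlo in $V^1$.

For the second assertion it suffices to show that each $f:\kappa\to\On$ in $V^1$ agrees modulo $U^*$ with a function in $V$. We have $f\in V[G][g]$. By Corollary \ref{names}(2) there is $F\in V[G]$ such that $f(\beta)\in F(\beta)$ and $|F(\beta)|\leq\beta^+$ for club many $\beta$. Enumerate the sets $F(\beta)$ in $V[G]$ in order type at most $\beta^+$, and let $e(\beta)<\beta^+$ be the index of $f(\beta)$. Then $j^*(e)(\kappa)<\kappa^+$, so $e$ agrees modulo $U^*$ with a canonical function from $V$. Hence $f$ agrees modulo $U^*$ with a function in $V[G]$.

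Now repeat the argument, using Corollary \ref{names}(1). We again obtain sets of size at most $\beta^+$, because $U^*$ concentrates on inaccessibles $\beta\notin J$, and for these $\po_{\beta+1}$ is $\beta^{++}$-c.c.
\end{proof}

For cardinals $\nu<j_U(\kappa)$ we write $x_\nu$, $h_\nu$ and $c_\nu$ for the objects which $j^*(G)$ adds over $M_U$. We write $\vec a^{\,\nu}\in M_U$ for the value at $\nu$ of $j_U(\alpha\mapsto\vec a^{\,\alpha})$. The next proposition says that these generic functions guess every function in $V$, including those outside $M_U$.

\begin{proposition}\label{guess}
Let $\nu$ be regular in $M_U$, with $\kappa^+<\nu<j_U(\kappa)$. Let $y$ be $x_\nu$, or else let $y$ be $h_\nu$ where $\nu$ is an inaccessible of $M_U$ outside $j_U(J)$. Put $\lambda=\dom(y)$. Let $z\in V$ be a function on $\lambda$ with admissible values; that is, $z(\xi)\leq1+\xi$ in the first case and $z(\xi)<\nu$ in the second. Then
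\[\{\xi<\lambda\mid y(\xi)=z(\xi)\}\]
is stationary in $\lambda$ in $V^1$.
\end{proposition}

\begin{proof}
Note that $\cf^{V^1}(\lambda)>\kappa$, since $\lambda$ is regular in $N$ and $N$ is closed under $\kappa$-sequences.

We argue in $V$, with the forcing which leads to $V^1$. Let $w_0$ force that $\dot U^*$ is a normal measure extending $U$ and that $\dot E$ is a club in $\lambda$. We will find an extension of $w_0$ which forces that $y$ and $z$ agree at a point of $\dot E$.

Let $w\geq w_0$ have $\po$-coordinate $p$. By Proposition \ref{hull}, $w$ forces $j_U(p)\in j^*(G)$. Let $\dot y_w$ name the partial function which $j_U(p)$, interpreted by $j^*(G)$, contributes to $y$. Its domain is nonstationary in $\lambda$. So there is a name $\dot E_w$ for a club in $\lambda$ which $w$ forces to be disjoint from $\dom(\dot y_w)$.

Choose $w_0\leq w_1\leq\cdots$ and ordinals $\xi_1<\xi_2<\cdots$ so that
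\[w_{n+1}\Vdash\xi_{n+1}\in\dot E\cap\dot E_{w_0}\cap\dots\cap\dot E_{w_n}.\]
Let $w$ be the coordinatewise union of the $w_n$, let $p$ be its $\po$-coordinate, and let $\xi=\sup_n\xi_n$. The embedding $j_U$ commutes with this countable union, so $w$ forces $\dot y_w=\bigcup_n\dot y_{w_n}$. Therefore $w$ forces that $\xi\in\dot E$ and $\xi\notin\dom(\dot y_w)$.

Take functions $f,u,v\in V$ which represent $\nu$, $\xi$ and $z(\xi)$ modulo $U$. Let $s(\alpha)$ be the stage of $\po$ which adds $x_{f(\alpha)}$, or $h_{f(\alpha)}$ in the second case. Since $\kappa\notin j_U(J)$, stage $\kappa$ of $j_U(\po)$ adds only $h_\kappa$, $x_\kappa$ and $x_{\kappa^+}$. Hence $j_U(s)(\kappa)>\kappa$.

Let $C$ be the club of closure points of $s$. Choose $Y\in U$ with $Y\subseteq C$ such that, for $\alpha\in Y$, we have $s(\alpha)>\alpha$ and $v(\alpha)$ is an admissible value at $u(\alpha)$. Each $s(\alpha)$ with $\alpha\in Y$ lies strictly between $\alpha$ and the next point of $C$. So $s$ is one-to-one on $Y$, and $s``Y$ is nowhere stationary.

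We can therefore define $q\geq p$ by making the following change for each $\alpha\in Y$. In the relevant component of $p(s(\alpha))$, add the pair $(u(\alpha),v(\alpha))$, provided that $u(\alpha)$ is not already in the domain. Replace $p$ by $q$ in $w$. By \L o\'s's theorem, the resulting condition forces $y(\xi)=z(\xi)$.
\end{proof}

\section{A Final Cut}\label{cut}

\begin{proposition}\label{finalcut}
Let $W\in V^1$ be any measure on $\kappa$, and let $U^*$ be its derived normal measure. Then $k_W$ fixes every ordinal below $j_{U^*}(\kappa)$.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{normal} and write $k:N\to N_W$ for $k_W$. Suppose that $k$ has a critical point $\nu<j_U(\kappa)$. Then $\nu$ is regular in $N$. Moreover $\nu>\kappa^+$, because $k(\kappa)=\kappa$ and both models compute $\kappa^+$ correctly.

We have $x_\nu=k(x_\nu)\uhr\nu\in N_W$. Apply Proposition \ref{guess} to eventually constant functions. It shows that each of the $\nu$ disjoint sets $x_\nu^{-1}\{\zeta\}$, $\zeta<\nu$, is stationary in $V^1$, and hence in $N_W$. A club of order type $\cf^{N_W}(\nu)$ must meet all of them. So in $N_W$,
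\begin{equation}\label{two}
\cf(\nu)=|\nu|\qquad\text{and}\qquad k(x_\nu)\text{ is not thin at }\nu.
\end{equation}

\noindent\textbf{Case 1: $\nu=\mu^+$ in $N$.}
Then $\mu$ is a cardinal of $N_W$, and $k(\nu)$ is its successor there. By \eqref{two}, $\nu$ has cofinality $\mu$ in $N_W$. By Remarks \ref{rem}(2) and elementarity, $k(x_\nu)$ is thin at $\nu$. This contradicts \eqref{two}.\\

In the remaining cases $\nu$ is inaccessible in $N$. The cardinals of $N$ below $\nu$ are fixed by $k$, so $\nu$ is a limit cardinal of $N_W$. By \eqref{two} and GCH, $\nu$ is inaccessible in $N_W$. Note also that $\nu\in k(C)$ for every club $C\subseteq\nu$ in $N$.\\

\noindent\textbf{Case 2: $\nu\in j_U(J)$.}
Then $\nu\in k(c_\nu)$. But $k(c_\nu)$ contains no inaccessible of $N_W$, a contradiction.\\

\noindent\textbf{Case 3: $\nu\notin j_U(J)$.}
For $i<(\nu^+)^{M_U}$ define
\[z(i)=k(a^\nu_i)(\nu).\]
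Then $z(i)<\nu$, as $a^\nu_i$ is regressive. The restriction $k\uhr M_U$ sends $j_U(f)(\kappa)$ to $j_W(f)(\kappa)$ for $f\in V$. By Fact \ref{gap} it is definable in $V$, and so $z\in V$. Proposition \ref{guess} now gives an $i$ with $h_\nu(i)=z(i)$.

The set $B=\{\beta<\nu\mid a^\nu_i(\beta)=h_\nu(i)\}$ belongs to the ideal $I(h_\nu)$ used at stage $\nu$. By the choice of $i$ we have $\nu\in k(B)$. By Remarks \ref{rem}(3) there is a club $C\subseteq\nu$ in $N$ such that $x_\nu$ is thin at every inaccessible in $B\cap C$. Since $\nu\in k(B\cap C)$ and $\nu$ is inaccessible in $N_W$, the colouring $k(x_\nu)$ is thin at $\nu$. This again contradicts \eqref{two}.
\end{proof}

\noindent Together with Lemma \ref{criterion}, this gives the following.

\begin{corollary}\label{selective}
In $V^*$, every P-point on $\kappa$ is isomorphic to a normal measure.
\end{corollary}

\section{The Strong Compactness of $\kappa$}\label{compact}

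Fix a successor cardinal $\theta>\kappa$. We first extend $D$ to $\Vt$. We then show that a supercompactness measure extends once we force further with $\K(\kappa)$. The product of the two will need no further forcing.

Both lifting arguments use the following observation. Suppose that $j$ is an elementary embedding of $V[G]$ with critical point $\kappa$, and that $j(a^\kappa_i)(\kappa)=h^0(i)$ for all $i<\kappa^+$. Then
\begin{equation}\label{null}
\kappa\notin j(B)\quad\text{for every }B\in I.
\end{equation}
Indeed, the sets $B\in V[G]$ with $\kappa\notin j(B)$ form a normal ideal over $V[G]$. This ideal contains the generators of $I=I(h)$, because $h(i)\neq h^0(i)$.

\begin{lemma}\label{liftD}
In $\Vt$, the measure $D$ extends to a normal measure $D^*$. If $j_{D^*}:\Vt\to N$ is its ultrapower embedding, then $\Vt$ contains a $j_{D^*}(\K(\kappa))$-generic filter over $N$.
\end{lemma}

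\begin{proof}
Since $J\notin D$, stage $\kappa$ of $j_D(\po)$ is of type (2), and it is defined from $\vec a^{\,\kappa}$. The function $h$ is generic for its first component. The models $M_D[G][h]$ and $V[G]$ have the same subsets of $\kappa$. So they compute the same $I(h)$ and the same $\Q(I)$, and $g$ is generic for the second component. By Corollary \ref{names}(2), $M_D[G][h][g]$ and $V[G][g]$ also have the same subsets of $\kappa$. So the first coordinate $s$ of $r$ is generic for the third component, $\So(\kappa^+)$.

For $p\in G$ we have $j_D(p)\uhr\kappa=p$ and $\kappa\notin\supp(j_D(p))$. Let $H$ be the filter generated by the conditions $t\fr(j_D(p)\setminus(\kappa+1))$ with $t\in G*h*g*s$ and $p\in G$. Every dense open subset of $j_D(\po)$ in $M_D$ is represented by a sequence $\la E_\beta\mid\beta<\kappa\ra$ of dense open sets. Hence $H$ is generic by Lemma \ref{fusionP}, and $j_D$ lifts to $j_D:V[G]\to M_D[H]$.

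Let $x_\kappa$ be the colouring given by $g$, and put $m=x_\kappa\cup\{(\kappa,1)\}\in M_D[H]$. For $(x,B)\in g$, the pair $(j_D(x)\cup m,j_D(B))$ is a condition in $j_D(\Q(I))$. This is because $\kappa\notin\dom(j_D(x))$, the colouring $x_\kappa$ is thin at the points of $B=j_D(B)\cap\kappa$, and $\kappa\notin j_D(B)$ by \eqref{null}. Consider all conditions of the form
\[(j_D(x)\cup m,\ j_D(B)\cup b),\qquad(x,B)\in g,\quad b\subseteq\kappa+1.\]
They form a directed set, and by Lemma \ref{fusionQ} they generate a generic filter. So $j_D$ lifts to $V[G][g]$. Finally, $\R_\theta$ adds no $\kappa$-sequences, so $j_D``r_\theta$ generates a generic filter as well. The full lift is definable in $\Vt$, and it is the ultrapower by a normal measure $D^*\supseteq D$.

The model $N$ is closed under $\kappa$-sequences. By Lemma \ref{closure}, the $\kappa$-thick conditions of $j_{D^*}(\K(\kappa))$ therefore form a $\kappa^+$-closed poset in $\Vt$. In $N$ the poset $j_{D^*}(\K(\kappa))$ has $j_D(\kappa^+)$ dense subsets, and $|j_D(\kappa^+)|=\kappa^+$. So we can meet them all.
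\end{proof}

\begin{lemma}\label{liftU}
Let $c$ be $\K(\kappa)$-generic over $\Vt$. In $\Vt[c]$ there is a fine ultrafilter on the subsets of $P_\kappa(\theta)$ which lie in $\Vt$, and it is $\kappa$-complete for sequences from $\Vt$.
\end{lemma}

\begin{proof}
Let $j:V\to M$ be as in Proposition \ref{prep}(3). We lift $j$ to $\Vt$ inside $\Vt[c]$; the seed $j``\theta$ then gives the ultrafilter. By GCH we have $|j(\theta^+)|=\theta^+$. So each poset which we meet below has at most $\theta^+$ dense subsets in the relevant extension of $M$.

\emph{Stage $\kappa$.} Since $\kappa\in j(J)$, this stage of $j(\po)$ is of type (3). As $|\po|\leq\theta$, the model $M[G]$ is closed under $\theta$-sequences in $V[G]$. In particular it contains $I$. We choose this ideal and use $g$ as the generic for $\Q(I)$.

The least inaccessible of $M$ above $\kappa$ is above $\theta$. So in $M[G][g]$ the poset $\R(\kappa)$ factors as $\R_\theta\times\R'$. By Remarks \ref{rem}(4) and the closure of $M[G][g]$, the poset $\R'$ is $\theta^+$-strategically closed in $V[G][g]$. We can thus build $r'\in V[G][g]$ which is generic for $\R'$ over $M[G][g]$. The filter $c\times r_\theta$ is generic over $V[G][g]$, so $c\times r_\theta\times r'$ is generic over $M[G][g]$. The resulting model $M_1$ is closed under $\theta$-sequences in $\Vt[c]$.

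\emph{The rest of $j(\po)$.} Densely many $p\in\po$ are $\lambda$-thick for all $\lambda$ in some club. For such $p$, the condition $j(p)$ is $\kappa$-thick and trivial at $\kappa$. The conditions $j(p)\setminus(\kappa+1)$, for such $p\in G$, form a directed family of size $\kappa^+$ in $M_1$. By Lemma \ref{closure} with $\lambda=\kappa$ and $\rho=\theta$, this family has an upper bound, and the $\kappa$-thick conditions are $\theta^+$-closed. Build a generic filter containing this bound. We obtain $j:V[G]\to M[H]$, where $M[H]$ is closed under $\theta$-sequences in $\Vt[c]$.

\emph{The poset $j(\Q(I))$.} Put
\[x^*=\{(\kappa,1)\}\cup\bigcup_{(x,B)\in g}j(x),\qquad B^*=\bigcup_{(x,B)\in g}j(B).\]
These are unions of $\kappa^+$ sets, so they belong to $M[H]$, the domain of $x^*$ is nonstationary, and $B^*\in j(I)$. Let $\xi\in B^*$. By \eqref{null}, $\xi\neq\kappa$. If $\xi<\kappa$, then $x^*$ is thin at $\xi$ because $x^*\uhr\kappa=x_\kappa$. If $\xi>\kappa$, then $\xi$ is an inaccessible above $\theta$, and $j(x)$ is thin at $\xi$ for cofinally many $(x,B)\in g$. So $x^*$ is thin at $\xi$ in this case too.

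Thus $(x^*,B^*)$ is a $\kappa$-thick condition which extends every member of $j``g$. The poset is $\theta^+$-closed above it. We build a generic filter containing it and lift $j$ to $V[G][g]$.

\emph{The poset $j(\R_\theta)$.} This poset is $j(\kappa)$-directed closed. The directed set $j``r_\theta$ has size $\theta$, so it belongs to the current target model and has an upper bound. Building a generic filter containing that bound completes the lift.
\end{proof}

\begin{proposition}\label{sc}
In $V^*$, the cardinal $\kappa$ is strongly compact.
\end{proposition}

\begin{proof}
Work in $\Vt$. Let $j_{D^*}:\Vt\to N$ and the generic filter $c^*$ be given by Lemma \ref{liftD}. Lemma \ref{liftU} is a statement about forcing with $\K(\kappa)$ over $\Vt$, so it transfers to $N$ by elementarity. Hence in $N[c^*]\subseteq\Vt$ there is a fine ultrafilter $\mathcal U$ on the subsets of $j_{D^*}(P_\kappa(\theta))$ which lie in $N$, and $\mathcal U$ is $j_{D^*}(\kappa)$-complete for sequences from $N$. Then
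\[\{X\subseteq P_\kappa(\theta)\mid j_{D^*}(X)\in\mathcal U\}\]
is a fine $\kappa$-complete ultrafilter on $P_\kappa(\theta)$ in $\Vt$. It remains one in $V^*$, since $|P_\kappa(\theta)|=\theta$ and no $\theta$-sequences are added. As $\theta$ was an arbitrary successor cardinal above $\kappa$, we are done.
\end{proof}

\begin{theorem}\label{main}
Suppose that GCH holds, $\kappa$ is supercompact, and there is no inaccessible above $\kappa$. Then there is a cofinality preserving class generic extension $V^*$ in which
\begin{enumerate}
\item GCH holds,
\item $\kappa$ is strongly compact and is the least measurable cardinal, and
\item every P-point on $\kappa$ is isomorphic to a normal measure.
\end{enumerate}
Consequently, if ZFC with a supercompact cardinal is consistent, then ZFC does not prove that a strongly compact cardinal, or a $\kappa$-compact cardinal $\kappa$, carries a nonselective P-point.
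\end{theorem}

\begin{proof}
Call the initial model $\bar V$, and form $V$ and $V^*$ as above. Cofinalities and GCH are preserved by Proposition \ref{prep} and Lemma \ref{preserve}. Strong compactness is Proposition \ref{sc}, and clause (3) is Corollary \ref{selective}.

Suppose that some $\alpha<\kappa$ is measurable in $V^*$, and hence in $V^1$. Fact \ref{gap} applies to the extension $V\subseteq V^1$. It also applies to $\bar V\subseteq V$, with a gap just above the least inaccessible. So $\alpha$ is measurable in $\bar V$, that is, $\alpha\in J$. But then $c_\alpha$ shows that $\alpha$ is not Mahlo in $V^*$, a contradiction.

For the last assertion, the hypotheses can be obtained from any supercompact cardinal $\kappa$. Force GCH in the standard way, and then cut the universe at the least inaccessible above $\kappa$, if there is one.
\end{proof}

\end{document}
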